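\documentclass[preprint,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Cluster Variation Method, Rational Approximants and Convergence to the Exact Critical Behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that non--classical critical parameters can be recovered, with vanishing error, from approximate data taken in a fixed window far from the critical point. The extrapolation uses rational interpolants with prescribed poles. For the Ising model on $\mathbb Z^d$, $d\ge3$, high--temperature results of the cluster variation method with cubes of side $L$ give the critical coupling within $L^{-1/3+o(1)}$, and estimates that converge to $\beta$ and $\gamma$ whenever these exponents exist. For the three--state Potts model on the square lattice we show that the susceptibility and the bulk and boundary magnetizations are holomorphic in a complex sector with vertex at the critical point. Zero--field data then suffice, and the estimates converge to $\gamma=13/9$, $\beta=1/9$ and $\beta_1=5/9$.
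\end{abstract}
\maketitle

Cluster approximations are accurate far from a phase transition, but close to it their exponents are classical. Pelizzola \cite{pel94} proposed to keep only the reliable part of their output, in particular that of the Cluster Variation Method (CVM) \cite{cvm}, and to extrapolate it with Pad\'e approximants. He obtained $\beta\simeq0.31$ and $\gamma\simeq1.24$ for the simple cubic Ising model, and $\beta_1\simeq0.55$ for the boundary of the planar three--state Potts model. Larger clusters \cite{pel00} and better solvers \cite{solver} have followed. Like the coherent anomaly method \cite{cam}, this procedure has been supported by numerical evidence, with no proof that its estimates tend to the exact values.

A proof must control the amplification of errors in the data. To obtain a power--law rate one also needs a domain of analyticity that reaches the critical point with a positive opening angle. Convergence theorems for variational hierarchies \cite{schlijper,med} do not address either question, and the standard theory of Pad\'e approximants assumes continuation to almost the whole plane \cite{stahl}. Analyticity in the temperature away from the transition is known \cite{ott,dg}, but to our knowledge not in a domain of this shape for any Potts model with $q>2$. In the magnetic field such a domain is supplied by the Lee--Yang theorem \cite{ly}, which was combined with Pad\'e approximants in Ref.~\cite{bdm}. Recently Li {\it et al.} \cite{li} used it to express the critical temperature and the spontaneous magnetization of the cubic Ising model as limits built from the exact high--field coefficients.

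Here we give a version of the extrapolation method that provably converges. A {\it window} is a fixed interval or rectangle of parameters. Data have {\it accuracy} $N$ if their error is at most $e^{-N}$ throughout the window. The distance from the critical point is denoted by $t$, and $F$ has exponent $\lambda$ if $F=t^{-\lambda+o(1)}$. Thus $\lambda=\gamma$ for the susceptibility and $\lambda=-\beta$ for the magnetization. Positive constants $c,C$ do not depend on $L$, $N$ or $t$, and $L,N$ are taken large.

Consider first the Ising weight $\exp(J\sum_{\langle ij\rangle}s_is_j+h\sum_is_i)$, with magnetization $m(J,h)$, spontaneous magnetization $m_0(J)$ and zero--field susceptibility $\chi(J)$.

\medskip\noindent{\bf Theorem 1.} {\it On $\mathbb Z^d$, $d\ge3$, there is a window of small positive $J$ and $h$ in which the CVM with cubes of side $L$ gives $m(J,h)$ with accuracy $N=L$. From any data of accuracy $N$ in this window, the procedure below yields $J_N$, $m_N$ and $\chi_N$ such that, with $\tau=N^{-1/8}$,
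\begin{gather}
|J_N-J_c|\le CN^{-1/3}(\ln N)^{7/6},\label{Jc}\\
m_0(J)-\tau\le m_N(J)\le m_0(J+\tau)+\tau,\label{mN}\\
|\chi_N(J)-\chi(J)|\le\tau\qquad(J\le J_c-\tau),\label{chiN}
\end{gather}
uniformly for $J$ in compact subsets of $(0,\infty)$. It also yields estimates that converge to $\beta$ and to $\gamma$ whenever the exponent in question exists.}
\medskip

Consider next the Potts weight $\exp(K\sum_{\langle ij\rangle}\delta_{s_i,s_j})$ on the square lattice, defined for real $q$ by its random--cluster representation. Put $x=\ln(e^K-1)$, so that $x_c=\frac12\ln q$ and $t=|x-x_c|$. Let $F$ be the susceptibility $\chi$ in the disordered phase, or, in the ordered phase, the magnetization $m$ or the magnetization $m_1$ at the free boundary of a half--plane.

\medskip\noindent{\bf Theorem 2.} {\it Let $2<q<4$ and $t_0>0$. There is $\eta>0$ such that, around each real $x$ in the relevant phase with $0<t\le t_0$, $F$ extends holomorphically to the disc of radius $\eta t$ and satisfies $|F|\le Ct^{-2}$ there.}

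\medskip\noindent{\bf Theorem 3.} {\it Let $q=3$. There is $p>0$ such that zero--field data of accuracy $N$ for $F$, in any given window inside the relevant phase, yield $x_c$ within $N^{-p}$. They yield $F$ within $Ce^{-c\sqrt N}$ from the window up to $t=N^{-p}$. The resulting exponent estimates converge to $\gamma=13/9$, $\beta=1/9$ and $\beta_1=5/9$.}
\medskip

The radius in Theorem 2 is optimal up to the constant, since $F$ is singular at $x_c$. Theorems 2 and 3 use recent results on the critical model \cite{pei,sle}, which we state where they are needed. We first bound the error of the CVM and that of the approximants. We then treat the Ising model, the Potts model and its boundary, and close with the limitations of the results.

To describe the CVM, take spins $s_i\in\mathbb Z_q$ on $\mathbb Z^d$ and a weight $e^H$, where $H$ is a translation--invariant sum of one--site and nearest neighbour terms. The maximal clusters are all the cubes with $L\ge2$ sites per side, and a set {\it fits} if it lies in one of them. The functional is \cite{cvm}
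\begin{equation}
-\langle H\rangle+\sum_\alpha a_\alpha\,{\rm Tr}\,\rho_\alpha\ln\rho_\alpha .
\end{equation}
Here $\alpha$ runs over the boxes whose sides have $L$ or $L-1$ sites, and $a_\alpha=(-1)^j$ if $j$ sides have $L-1$ sites. Counting translates one coordinate at a time gives, for finite $Y\ne\emptyset$,
\begin{equation}
\sum_{\alpha\supseteq Y}a_\alpha={\bf 1}[Y\text{ fits}].\label{mobius}
\end{equation}

Expand functions of the spins in the characters $u(s)=\exp(2\pi i\sum_jk_js_j/q)$, with supports $X_u=\{j:k_j\ne0\}$. Compatible $\rho_\alpha$ are parametrized by the averages of the non--constant characters whose support fits (for Ising spins this is the basis used in Ref.~\cite{solver}). The stationarity conditions for these $u$ are
\begin{equation}
\sum_\alpha a_\alpha(\ln\rho_\alpha)_u=H_u.\label{stat}
\end{equation}
We seek a solution among the marginals of a Gibbs measure with weight $e^\Psi$, where $\Psi=\sum\Psi_uu$ contains only these characters. We use the norm
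\begin{equation}
\|\Psi\|=\sup_j\sum_{u:\,j\in X_u}|\Psi_u|\,w^{|X_u|},
\end{equation}
with $w$ so large that $\sum_{k\ge1}(k+1)^{2d}(2e/w)^k\le1$.

Summing over the spins outside $\alpha$ gives, up to a constant,
\begin{equation}
\ln\rho_\alpha=\sum_{X_u\subseteq\alpha}\Psi_uu+\sum_{n\ge2}\frac1{n!}\sum_{u_1,\dots,u_n}\Psi_{u_1}\cdots\Psi_{u_n}\langle u_1;\dots;u_n\rangle_{\alpha^c}.\label{cum}
\end{equation}
The cumulant refers to independent uniform spins outside $\alpha$. Each $W_i=X_{u_i}\setminus\alpha$ is non--empty, and $Y=\bigcup_iX_{u_i}$ meets $\alpha$. The term $n=1$ is absent because a non--constant character has mean zero. Each cumulant is a character supported in $Y\cap\alpha$ times a number. That number is at most $4^n$ times the number of spanning trees of the overlap graph of the $W_i$, by the tree bound of Ref.~\cite{fmn} applied to real and imaginary parts.

By Eq.~(\ref{mobius}), condition (\ref{stat}) becomes $\Psi+{\cal N}(\Psi)=H$, where ${\cal N}=\sum_{n\ge2}{\cal N}_n$ collects the cumulant terms. Such a term depends on $\alpha$ only through $W=Y\setminus\alpha$. By inclusion and exclusion its total coefficient is
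\begin{equation}
\sum_{\alpha:\,Y\setminus\alpha=W}a_\alpha=\sum_{W'\subseteq W}(-1)^{|W'|}\,{\bf 1}[(Y\setminus W)\cup W'\text{ fits}].\label{coef}
\end{equation}
This is at most $\prod_i2^{|W_i|}$ in modulus, and it vanishes when $Y$ fits.

For a given $X$ there are at most $(k+1)^{2d}$ sets $X\setminus\alpha$ of size $k$. Indeed each is a union of $2d$ pieces cut off by coordinate half--spaces, and each piece is determined by its size. The weight of the resulting character in the norm is at most $\prod_iw^{|X_{u_i}|-|W_i|}$. Root the spanning tree at a character whose support contains the site $j$ in the norm, and sum from the leaves. A vertex with $D$ children contributes at most
\[
\|\Psi\|\sum_{k\ge1}(k+1)^{2d}(2/w)^kk^D\le\|\Psi\|\,D!\,.
\]
The sum of $\prod D!$ over rooted labelled trees is $n!$ times a Catalan number, hence at most $4^nn!$. Therefore ${\cal N}_n$ is an $n$--linear map of norm at most $16^n$, for every $L$. The same estimate justifies Eq.~(\ref{cum}). With $W_i=X_{u_i}$ it shows that the magnetization is a bounded holomorphic function of $\Psi$ on a small ball.

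On a ball independent of $L$, the map ${\cal N}$ thus has Lipschitz constant at most $1/2$. For small $\|H\|$ there is a fixed point $\Psi=H-{\cal N}(\Psi)$, holomorphic in $H$, and real and translation invariant when $H$ is. A connected union of fewer than $L$ bonds and sites fits, so ${\cal N}_n(H)=0$ for $n<L$. Hence
\begin{equation}
\|\Psi-H\|\le2\|{\cal N}(H)\|\le4(16\|H\|)^L .
\end{equation}
The CVM magnetization therefore has error $C(16\|H\|)^L$ for small complex couplings, and Cauchy's estimate in the field gives the same for the susceptibility. In a fixed high--temperature window both have accuracy $N=L$. Throughout, the CVM solution means this branch, which continues the infinite--temperature solution. We do not claim that it is the global minimum.

We now describe the approximants. They are Walsh's rational interpolants \cite{walsh}; see Refs.~\cite{tref,cd} for the use of conformal maps in continuing inexact or finite data. Let $G$ be holomorphic and bounded in the unit disc. Suppose it is known within $Ce^{-N}$ on a real interval of length at least $\rho$, at distance at least $\rho$ from $\pm1$. Take $n=\lfloor N/(2\ln(4e/\rho))\rfloor$ equally spaced nodes $\zeta_j$ spanning the interval, with data $G_j$, and set
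\begin{equation}
B(\zeta)=\prod_{j=1}^n\frac{\zeta-\zeta_j}{1-\zeta_j\zeta},\qquad
R(\zeta)=\sum_{j=1}^n\frac{G_j\,B(\zeta)}{B'(\zeta_j)(\zeta-\zeta_j)}.\label{R}
\end{equation}
This approximant has type $[n-1,n]$ and no pole in the disc.

For exact data, the residue theorem gives
\[
G(\zeta)-R(\zeta)=\frac{B(\zeta)}{2\pi i}\oint\frac{G(z)\,dz}{B(z)(z-\zeta)},
\]
and the contour may approach the unit circle, where $|B|=1$. For real $\zeta$, the square of the $j$th factor of $B$ equals
\[
1-\frac{(1-\zeta^2)(1-\zeta_j^2)}{(1-\zeta_j\zeta)^2}\le1-\frac\rho2(1-|\zeta|).
\]
To bound the effect of errors in the data, note that $|B(\zeta)/(\zeta-\zeta_j)|\le1/\rho$ and
\[
\sum_j\frac1{|B'(\zeta_j)|}\le\sum_j\frac{(2n/\rho)^{n-1}}{(j-1)!\,(n-j)!}\le(4e/\rho)^n\le e^{N/2}.
\]
Altogether, for $-1<\zeta<1$,
\begin{equation}
|R(\zeta)-G(\zeta)|\le\frac{C}{1-|\zeta|}\,e^{-cN(1-|\zeta|)}.\label{extr}
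\end{equation}

For the Ising model we apply Eq.~(\ref{extr}) three times, mapping the right half--plane onto the disc by $z\mapsto(z-1)/(z+1)$. Two bounded functions are available. For real $J\ge0$, the Lee--Yang theorem \cite{ly} shows that $m$ is holomorphic with ${\rm Re}\,m\ge0$ in ${\rm Re}\,h>0$, so $|1/(1+m)|\le1$ there. For real $h\ge h_0(d)$, the expansion in connected sets $X$ of reversed spins, with weights $e^{-2h|X|-2J|\partial X|}$, converges uniformly in ${\rm Re}\,J>0$ \cite{fv}. Hence $m$ is holomorphic and bounded in that half--plane.

First, at each $J$ in the window, we extrapolate $1/(1+m)$ in the field to $[h_0,h_0+1]$. Second, at these fields, we extrapolate $m$ in $J$ to the desired coupling. Both steps stay inside a compact part of the disc, so they leave an error $Ce^{-cN}$. Third, we extrapolate $1/(1+m)$ in the field down to
\begin{equation}
h=(\ln N)^2/N .
\end{equation}
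After each step the estimate of $m$ is truncated to $[0,1]$. The final result $m_N(J)$ differs from $m(J,h)$ by at most $CNe^{-c(\ln N)^2}$, which is smaller than any power of $1/N$. We put $\chi_N=m_N/h$.

We use the following known bounds. For $J<J_c$ one has $\chi\le Ct^{-2}$ \cite{ag}, and the fourth cumulant per site of the total spin satisfies $|u_4|\le2\chi^4$ \cite{aiz}. Moreover $m(J_c,h)\ge ch^{1/3}$, and $m_0\ge ct^{1/2}$ for $J>J_c$ \cite{abf}.

In a finite volume the Lee--Yang theorem writes $m$ as a positive multiple of $\sum_j2h/(h^2+\theta_j^2)$ with real $\theta_j$. This lies between its Taylor polynomials of degrees one and three. Passing to infinite volume, for $J<J_c$,
\begin{equation}
0\le\chi-m(J,h)/h\le\chi^4h^2/3\le Ct^{-8}h^2,\label{chib}
\end{equation}
which proves Eq.~(\ref{chiN}).

Take a grid of mesh $1/N$ in a compact subinterval of $(0,\infty)$ with $J_c$ in its interior. Let $J_N$ be the first grid point where $m_N\ge h^{1/3}/\ln N$. This inequality holds for all $J\ge J_c$, so $J_N\le J_c+1/N$. If it holds at some $J<J_c$, then $Ct^{-2}h\ge h^{1/3}/(2\ln N)$ by Eq.~(\ref{chib}). This proves Eq.~(\ref{Jc}).

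For Eq.~(\ref{mN}) we must remove the field uniformly in $J$. (A power--law bound at $J_c$ itself is proved in Ref.~\cite{onearm}.) Let $g(y)$ and $g'(y)$ be the correlations $\langle s_0s_y\rangle$ in limits of periodic states at $(J,h)$ and $(J,0)$. Let $E\ge0$ be their difference at nearest neighbours, and write $m=m(J,h)$. Lebowitz's inequality \cite{leb} gives, for neighbouring $y$ and $z$,
\[
|g(y)g'(z)-g'(y)g(z)|\le E .
\]
Since $g\ge m^2$, the ratio $g'/g$ changes by at most $E/m^4$ in one step. It equals one at the origin, and $g'\ge0$, so $g'(y)\ge m^2-|y|_1E/m^2$.

By the infrared bound \cite{fss}, the average of $g'(y-z)$ over $y,z$ in a cube of side $r$ is at most $m_0^2+C/r$. Consequently
\[
m^2-m_0^2\le C/r+d\,rE/m^2 .
\]
If $E\le m^2$, the choice $r=\lceil m/\sqrt E\rceil$ gives $(m-m_0)^3\le m(m^2-m_0^2)\le C\sqrt E$; for $E=0$ let $r\to\infty$. If $E>m^2$ the bound $(m-m_0)^3\le\sqrt E$ is immediate.

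Now $dE$ is, for almost every $J$, the $J$--derivative of the difference between the pressures at fields $h$ and $0$. That difference lies in $[0,h]$. Hence $E\le h^{6/7}$ somewhere in $[J,J+h^{1/7}]$. Monotonicity in $J$ gives
\begin{equation}
m_0(J)\le m(J,h)\le m_0(J+h^{1/7})+Ch^{1/7},
\end{equation}
and Eq.~(\ref{mN}) follows.

The exponents are estimated by a finite logarithmic derivative. Let $\hat F(\sigma)$ be the estimate of $F$ at distance $\sigma$ from the {\it estimated} critical point, on the appropriate side. Define
\begin{equation}
\lambda_N=\frac{\ln[\hat F(\sigma^2)/\hat F(\sigma)]}{\ln(1/\sigma)},\qquad\sigma=\tau^{1/4}.\label{lam}
\end{equation}
The uncertainty $O(\tau)$ in position changes both distances by a factor $1+O(\sigma^2)$. Since $F\ge ct$, the additive error $\tau$ changes both values by a factor $1+O(\sigma^2)$. Thus $\lambda_N\to\lambda$ whenever $F=t^{-\lambda+o(1)}$, and Theorem 1 is proved. Under the usual stronger hypothesis $F=At^{-\lambda}[1+O(t^\theta)]$, with $0<\theta\le1$, the same argument gives $\lambda_N-\lambda=O(N^{-\theta/32})$.

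We turn to Theorem 2, where no circle theorem is available. We use the random--cluster measure, in which a configuration has weight $e^x$ per open edge and $q$ per connected component \cite{grimmett}. Duality sends $x$ to $\ln q-x$, so all three observables can be expressed at $x=x_c-t$. For $\chi$ and $m$ the graph is $\mathbb Z^2$. For $m_1$ it is the dual of the free half--plane, namely $\mathbb Z\times\mathbb Z_{\ge0}$ with a ghost vertex joined to every site of the bottom row.

A {\it cluster} will now mean an open component after deletion of the ghost. Up to normalization,
\begin{equation}
\chi=\sum_y\phi(0\leftrightarrow y),\qquad 1-m\ \text{ or }\ 1-m_1=\sum_{n\ge0}\phi({\cal E}_n).\label{obs}
\end{equation}
Here ${\cal E}_n$ is the event that $n$ is the least non--negative integer for which the cluster of $(n,0)$, with its open ghost edges, encloses the point $(-\frac12,-\frac12)$. That cluster has diameter at least $n$.

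For a finite set $V$ of sites, let $\phi_V$ be the free measure on the graph induced by $V$ and the ghost, if present. If $U$ is a union of clusters, then given the edges touching $U$, the remaining edges have law $\phi_{V\setminus U}$.

Divide the sites into square blocks $b$ of side $\ell$. Assign each edge to the block of its upper or right end, and each ghost edge to the block of its ordinary end. Let $n_b$ count the open edges of $b$, and let $V_b$ be the set of ordinary ends of all its edges. For a set $A$ of sites, $\bar A$ denotes the set of blocks for which $V_b$ meets $A$. Two blocks are adjacent if their sets $V_b$ meet, so each has at most eight neighbours. A block is {\it crossed} if a cluster joins $V_b$ to a site at distance $\ell$ from $V_b$.

Given real numbers $\mu_b$ and a complex shift $\delta$ of $x$, put $g_b=e^{\delta(n_b-\mu_b)}-1$. We impose two conditions on every block.

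(A) Under every boundary condition on the $\ell$--neighbourhood of $V_b$, the block is crossed with probability at most $\epsilon$.

(B) Under every boundary condition on the edges of $b$, the mean of $|g_b|^3$ is at most $\epsilon^3$.

By monotonicity (A) applies in every $\phi_V$. Any $j$ blocks include $j/25$ with disjoint neighbourhoods, so they are all crossed with probability at most $\epsilon^{j/25}$. There are at most $2^{8k}$ sets of $k$ blocks that contain a given set and have every component meeting it. For $n\ge4\ell$ and small $\epsilon$ it follows that
\begin{equation}
\phi_V(\text{a cluster of diameter}\ge n\text{ meets }V_b)\le(2^8\epsilon^{1/25})^{n/\ell}.\label{tail}
\end{equation}

For a set $S$ of blocks with all $V_b\subseteq V$, define $Z(V,S)=\phi_V[\prod_{b\in S}(1+g_b)]$.

\medskip\noindent{\bf Lemma.} {\it There is an absolute constant $C_0$ such that, if (A) and (B) hold with $\epsilon$ below an absolute threshold, then $Z(V,S)\ne0$ and
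\begin{equation}
\Big|\phi_V\Big[{\bf 1}_{\cal E}\prod_{b\in S}(1+g_b)\Big]\Big|\le C_0^{|\bar A|}\,\phi_V({\cal E})^{1/3}\,|Z(V,S)|\label{lemma}
\end{equation}
for every non--empty $A\subseteq V$ and every event ${\cal E}$ determined by the edges touching the clusters of $A$.}
\medskip

The proof combines an induction on ratios of partition functions, as in Dobrushin's treatment of polymer models \cite{dob}, with a disagreement coupling \cite{vdbm}. Given a configuration and $T\subseteq S$, start from the clusters of $A$. Whenever the current set meets $V_b$ with $b\in T$, add the clusters of $V_b$. Call the final set $U$, and call $T$ {\it linked} if all its blocks have been used. Every subset of $S$ splits uniquely into a linked set $T$ and a subset of $S\setminus\bar U$. Expanding the product and conditioning on the edges touching $U$ gives
\begin{equation}
\phi_V\Big[{\bf 1}_{\cal E}\prod_{b\in S}(1+g_b)\Big]=\sum_{T\subseteq S}\phi_V\big[{\bf 1}_{\cal E}\,{\bf 1}_{T\text{ linked}}\,g_T\,Z(V\setminus U,S\setminus\bar U)\big],\label{expl}
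\end{equation}
where $g_T=\prod_{b\in T}g_b$.

We first estimate this sum with $|Z|$ replaced by $4^{|\bar U|}$. The set $\bar U$ contains $\bar A$ and $T$, and each of its components meets $\bar A$. A block of $\bar U$ that is not crossed lies in the $3\times3$ square around a block of $\bar A\cup T$. So if $\bar U$ is a prescribed set of $k$ blocks, at least $k-9|\bar A|-9|T|$ of them are crossed. This has probability at most $2^k\epsilon^{(k-9|\bar A|-9|T|)_+/25}$.

Successive conditioning in (B) gives $\phi_V[|g_T|^3]\le\epsilon^{3|T|}$. By H\"older's inequality with three equal exponents, the term with prescribed $\bar U$ and $T$ is at most
\[
4^k\,2^{k/3}\,\phi_V({\cal E})^{1/3}\,\epsilon^{\max\{|T|,\,(k-9|\bar A|)/75\}} .
\]
There are at most $2^{8k}$ choices of $\bar U$ and $2^k$ choices of $T$. Take $\epsilon^{1/150}\le2^{-13}$ and $C_0=2^{117}$. Bounding the maximum below by an average and summing over $k$, we obtain
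\begin{equation}
\sum_T\phi_V\big[{\bf 1}_{\cal E}\,{\bf 1}_{T\text{ linked}}\,|g_T|\,4^{|\bar U|}\big]\le C_0^{|\bar A|}\phi_V({\cal E})^{1/3}.\label{key}
\end{equation}
The terms with $T\ne\emptyset$ satisfy the same bound with an extra factor $\epsilon^{1/2}$.

We now prove by induction on $|V|+|S|$ that $Z(V,S)\ne0$ and
\begin{equation}
\left|\frac{Z(V,S)}{Z(V,S\setminus b)}-1\right|\le\frac12,\qquad
\left|\frac{Z(V,S)}{Z(V\setminus A,S)}-1\right|\le\frac12 .\label{ind}
\end{equation}
Here $b\in S$, and $A$ is a non--empty subset of $V$ inside one block, with $\bar A\cap S=\emptyset$. The case $S=\emptyset$ is trivial. Suppose these bounds hold for $(V',S')$ and all smaller pairs. Removing the blocks of $\bar U$ one at a time, and then the sites of $U$ block by block, gives
\begin{equation}
|Z(V'\setminus U,S'\setminus\bar U)|\le4^{|\bar U|}|Z(V',S')|.\label{chain}
\end{equation}

For the first ratio, $Z(V,S)-Z(V,S\setminus b)$ is the part of Eq.~(\ref{expl}) with $b\in T$, for $A=V_b$ and ${\cal E}$ the sure event. Here $|\bar A|\le9$. Equations (\ref{key}) and (\ref{chain}) bound the difference by $C_0^9\epsilon^{1/2}|Z(V,S\setminus b)|$.

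For the second ratio, couple $\omega$ with law $\phi_V$ and $\omega'$ with law $\phi_{V\setminus A}$, regarding the edges at $A$ as closed in $\omega'$. Reveal one at a time the edges touching the $\omega$--clusters of $A$, using the same uniform variable for both configurations. Monotonicity keeps $\omega'\le\omega$. When the exploration stops, the two conditional laws of the remaining edges coincide, and we sample them identically.

Expand both partition functions as in Eq.~(\ref{expl}), defining linked sets and $U$ from $\omega$ in both cases. The expansions differ only in having $g_T(\omega)$ or $g_T(\omega')$, so the terms with $T=\emptyset$ cancel. Condition (B) applies to both factors, since $\bar A\cap S=\emptyset$. The difference is therefore at most $2C_0^9\epsilon^{1/2}|Z(V\setminus A,S)|$. For small $\epsilon$ this closes the induction. Equations (\ref{expl}), (\ref{key}) and (\ref{chain}) then prove the Lemma.

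It remains to verify (A) and (B) with $\ell$ of the order of the characteristic length $\xi=\xi(t)$ and with $|\delta|\le\eta t$. Let $\Lambda_r=[-r,r]^2$. Let $\Delta_x(r)$ be the difference between the wired and free probabilities that the central edge of $\Lambda_r$ is open, and put $\Delta=\Delta_{x_c}$. Let $e(x)$ be the infinite--volume density of open edges, which is continuous. We use three published inputs, for $t$ in a bounded range.

(i) By Duminil-Copin and Manolescu \cite{dm}, on both sides of $x_c$,
\begin{equation}
\xi^2\Delta(\xi)\asymp t^{-1},\qquad e'(x)\le C\sum_{r\le\xi}r\Delta(r)^2,\qquad\Delta_x(r)\asymp\Delta(r)\quad(r\le\xi).\label{dm}
\end{equation}
For $x<x_c$ and $n\ge\xi$, their coarse--graining estimate bounds the probability that $\Lambda_\xi$ is joined to $\partial\Lambda_n$ by $Ce^{-cn/\xi}$, under any boundary condition on $\Lambda_{2n}$.

(ii) For $q<4$ and $x=x_c$, a rectangle of fixed shape is crossed in a given direction with probability between $c$ and $1-c$, under any boundary condition on the rectangle itself \cite{dst}.

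(iii) Put $\kappa=4\pi/\arccos(-\sqrt q/2)$ and $\iota=3\kappa/8-1$. Pei \cite{pei}, using Refs.~\cite{lwz,sle}, determined the mixing rate between two scales. With the quasi--multiplicativity of Ref.~\cite{dm}, his result reads $\Delta(R)/\Delta(r)=(r/R)^{\iota+o(1)}$ as $R/r\to\infty$, uniformly in $r$. For $2<q<4$ we have $1/2<\iota<1$, so there are $0<\iota_1<\iota_2<1$ with
\begin{equation}
c(r/R)^{\iota_2}\le\Delta(R)/\Delta(r)\le C(r/R)^{\iota_1}\qquad(1\le r\le R).\label{pei}
\end{equation}

In the plane, (A) follows from (i) with $\ell=k\xi$ and $k$ large, by covering $V_b$ with $O(k^2)$ boxes of size $\xi$. In the half--plane take $n=a\xi$ and $\ell=Mn$, with $M$ large. Follow a crossing path until it is at distance $\ell/2$ from $V_b$. By (i), the probability of such a path reaching height $3n$ is at most $C(Ma)^2e^{-ca}$. Otherwise the path traverses one of two strips of height $3n$ along the boundary. Each strip contains $cM$ disjoint squares, and by (ii) and monotonicity each square blocks the path with conditional probability at least $c$. Choosing first $M$ and then $a$ proves (A), again with $\ell=k\xi$ and $k$ independent of $t$.

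Condition (B) is where $\iota<1$, that is, the divergence of the specific heat, enters. Equations (\ref{dm}) and (\ref{pei}) give $\xi\le C/t$ and
\[
c(t/t')^{1/2}\le\xi(t')/\xi(t)\le Ct/t'\qquad(t'\le t).
\]
They also give $e'\le C\xi^2\Delta(\xi)^2\le C\Delta(\xi)/t$. Since $\Delta(\xi(t'))\le C(t'/t)^{\iota_1/2}\Delta(\xi(t))$, integration yields
\[
e(x_c+t)-e(x_c-t)\le C\Delta(\xi).
\]

Fix $k\ge2$ and consider a block or rectangle with sides at most $k\xi$. Compare its wired measure at $x_c+kt$ with its free measure at $x_c-kt$. For an edge at distance $j\ge1$ from the boundary, the two probabilities of being open differ by at most
\[
\Delta_{x_c+kt}(j)+\Delta_{x_c-kt}(j)+e(x_c+kt)-e(x_c-kt)\le C_k\Delta(\min\{j,\xi\}).
\]
There are $O(k\xi)$ edges at each distance, including distance zero. By Eq.~(\ref{pei}) the total is at most $C_k\xi^2\Delta(\xi)\le C_k/t$. Thus, for a suitable $\mu_b$, the mean of $n_b$ lies in $[\mu_b,\mu_b+C_k/t]$ for every boundary condition and every coupling within $kt$ of $x_c$.

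The $y$--derivative of $\ln\phi_x[e^{y(n_b-\mu_b)}]$ is the mean of $n_b-\mu_b$ at coupling $x+y$. Hence, for every boundary condition,
\begin{equation}
\phi_x\big[e^{y(n_b-\mu_b)}\big]\le e^{C_k|y|/t}\qquad\text{if $x$ and $x+y$ are within $kt$ of }x_c .\label{mgf}
\end{equation}
For $|\delta|\le\eta t$ and $\eta\le1/3$, convexity gives $|g_b|\le3\eta\,e^{t|n_b-\mu_b|/3}$. Equation (\ref{mgf}) with $x=x_c-t$ and $y=\pm t$ bounds the mean of $|g_b|^3$ by $54\eta^3e^{C_k}$. This proves (B) for a small $\eta$ independent of $t$.

Now apply the Lemma to the events in Eq.~(\ref{obs}). For $\{0\leftrightarrow y\}$ take $A=\{0\}$. For ${\cal E}_n$ take $A=\{(0,0),\dots,(n,0)\}$, so that $|\bar A|=O(1+n/\ell)$. For small $\epsilon$, the decay in Eq.~(\ref{tail}) outweighs $C_0^{|\bar A|}$. The series obtained by dividing Eq.~(\ref{expl}) by $Z(V,S)$ and summing over the events therefore converge uniformly in $V$, $S$ and $|\delta|\le\eta t$. Their sums are bounded by $C\ell^2\le Ct^{-2}$.

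For real $\delta$, each ratio is a probability in the measure with coupling $x+\delta$ on the blocks of $S$ and $x$ elsewhere. Condition (A) holds, with a suitable $\ell$, at every subcritical coupling. Clusters therefore have exponential tails and distant boundaries have no effect. As $V$ and $S$ exhaust the graph, the ratio tends to the infinite--volume probability at $x+\delta$. Vitali's theorem proves Theorem 2.

The discs of Theorem 2 cover a sector, and this makes the extrapolation possible. We keep the variable $x<x_c$, dual to the physical one in the ordered phase. The CVM supplies $\chi$ with $N=L$, as shown above. For $m$ and $m_1$, a box or strip of size $L$ with ordered spins on its far boundary gives $N\ge cL$, by the exponential decay of dual clusters.

Fix $x_0$ to the left of the window and an angle $\vartheta$ with $0<\tan\vartheta<\eta$. Put $\tau_0=N^{-\vartheta/\pi}$. To estimate $F$ at a point $x$ to the right of the window, set $x_1=x+\tau_0$ and
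\begin{equation}
\zeta(z)=\frac{v(z)-1}{v(z)+1},\qquad v(z)=\left(\frac{z-x_0}{x_1-z}\right)^{\pi/2\vartheta},\qquad G=(x_1-z)^2F(z).
\end{equation}
The map $\zeta$ sends the lens with vertices $x_0,x_1$ and half--angle $\vartheta$ onto the unit disc. If $x_1\le x_c$, Theorem 2 shows that $G$ is holomorphic and uniformly bounded in the lens. We interpolate on the left half of the window, so that $\rho$ can be chosen independently of $x$, and define $F_N(x)=\tau_0^{-2}R(\zeta(x))$. Since $1-|\zeta(x)|\ge cN^{-1/2}$, Eq.~(\ref{extr}) gives
\begin{equation}
|F_N(x)-F(x)|\le Ce^{-c\sqrt N}\qquad(x\le x_c-\tau_0).\label{FN}
\end{equation}
The definition of $F_N$ involves neither $x_c$ nor any exponent.

For $q=3$, Ref.~\cite{pei} proves $\xi=t^{-5/6+o(1)}$, $\chi=t^{-13/9+o(1)}$ and $m=t^{1/9+o(1)}$. We show below that $m_1=t^{5/9+o(1)}$. In each case $F$ or $1/F$ lies between $ct^{-1/10}$ and $Ct^{-2}$.

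Move to the right along a grid of mesh $\tau_0$, and let $x_N$ be the first point at which $F_N$ leaves $[\tau_0^{1/20},\tau_0^{-1/20}]$. The lower bound forces this to happen while $t\ge c\tau_0^{1/2}$, where Eq.~(\ref{FN}) is still valid. The upper bound then gives $0<x_c-x_N\le C\tau_0^{1/40}$. We may thus take any $p<\vartheta/(40\pi)$. The estimate (\ref{lam}), with $\tau=N^{-p}$, converges to the exponent by the argument already given.

We finally identify the boundary exponent, whose value was predicted by Cardy \cite{cardy}. We return to the primal half--plane and write $B_R=[-R,R]\times[0,R]$. Give $B_R$ a free bottom side and wire the other three. Let $\pi(r,R)$ be the critical probability that $B_r$ is joined to the wired sides. Its exponent follows by the usual argument of Smirnov and Werner \cite{sw}.

The interface between the two boundary conditions converges to ${\rm SLE}_\kappa$ \cite{sle}. This curve passes within a small distance $y$ of a given boundary point with probability of order $y^s$, where $s=8/\kappa-1$ \cite{ak}. Up to one lattice spacing, $B_r$ is joined to the wired sides exactly when the interface enters it. Therefore
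\[
cM^{-s}\le\pi(r,Mr)\le CM^{-s}\qquad(r\ge r_0(M)),
\]
with constants independent of large $M$. Conditioning outside $B_r$ gives $\pi(0,R)\le\pi(0,r)\pi(r,R)$. Iterating and letting $M$ grow, we find $\pi(0,R)\le R^{-s+o(1)}$.

In the free critical half--plane, (ii) and the FKG inequality give an open arc around the origin in $B_{2R}\setminus B_R$ with probability at least $c$. Conditioning on the outermost such arc shows that $B_r$ is joined to distance $R$ with probability at least $c\,\pi(r,2R)$. We glue these connections with arcs at the scales $M^j$, again by the FKG inequality. The origin is then joined to distance $R$ with probability at least $R^{-s+o(1)}$.

At $x_c+t$, the magnetization $m_1$ is at most the probability that the origin is joined to the wired sides of $B_\xi$. By Eq.~(\ref{mgf}) and Jensen's inequality, the density of this measure with respect to the critical one has a bounded $k$th moment for every fixed $k$. H\"older's inequality gives
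\[
m_1\le C_k\,\pi(0,\xi)^{1-1/k}.
\]
Conversely, summing Eq.~(\ref{tail}) over the boundary blocks shows that, with probability at least $1/2$, no dual arc of diameter at least $4\ell$ encloses the origin. On this increasing event, a connection to distance $5\ell$ implies a connection to infinity. The FKG inequality and monotonicity in $x$ give $m_1\ge\xi^{-s+o(1)}$.

Hence $m_1=\xi^{-s+o(1)}$. For $q=3$ we have $\kappa=24/5$ and $s=2/3$, so $\beta_1=\frac56\cdot\frac23=\frac59$. This completes the proof of Theorem 3.

We have proved that the strategy of Ref.~\cite{pel94}, with the approximants (\ref{R}) in place of free--pole Pad\'e approximants, reaches the exact critical parameters from data that never approach the transition. Table~\ref{tab} collects the results. For the Ising model even $\beta$ is obtained from high--temperature data alone. For the Potts model, Theorem 2 establishes the sector of analyticity on which extrapolation in the temperature relies, and it applies equally to truncated series.

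The constants have not been evaluated, so the theorems give rates of convergence and do not improve the best numerical values of the exponents. We have not proved that the three--dimensional exponents exist. The low--temperature branch of the CVM, the face centered cubic lattice and the three--dimensional surface problem of Ref.~\cite{pel94} are not covered. A three--dimensional analogue of Theorem 2 would allow the Ising analysis to be carried out in zero field, and the bound (\ref{mgf}) on the energy of a correlation volume is the main estimate it would require.

\begin{table}
\caption{Proved behaviour of the estimates, for data of accuracy $N$ in a fixed window.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{llll}
Model & Data & Error in critical coupling & Limit of exponent estimate\\
\hline
Ising, $d\ge3$ & $m(J,h)$, small $J,h$ & $N^{-1/3+o(1)}$ & $\beta$, $\gamma$, if they exist\\
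Potts, $q=3$ & $\chi$, disordered phase & $N^{-p}$ & $\gamma=13/9$\\
Potts, $q=3$ & $m$, ordered phase & $N^{-p}$ & $\beta=1/9$\\
Potts, $q=3$ & $m_1$, ordered phase & $N^{-p}$ & $\beta_1=5/9$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
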